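\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Exact scalar and electromagnetic self force on a static particle
at an arbitrary position outside a rotating black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the exact self force on a particle which carries scalar and electric
charge and is held at rest anywhere outside the ergosphere of a Kerr or
Kerr-Newman black hole. The scalar force was found by Burko and Liu and derived
analytically by Ottewill and Taylor. The electromagnetic force has been known
exactly only on the rotation axis. We solve Maxwell's equations on the black hole
background in closed form for an arbitrary position of the charge, prove that the
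solution is the only one which obeys the boundary conditions, and extract its
complete Detweiler-Whiting regular field. The electromagnetic tail force is purely
conservative and derives from the self energy $e^2M/[2(r^2+a^2\cos^2\theta)]$. It
pushes the charge outward and toward the nearer pole. The dissipative force is
local, and is exactly twice the force on an equal scalar charge. We confirm the
dissipative force by evaluating the flux through the event horizon in closed form.
\end{abstract}

\maketitle

\section{Introduction and Summary}

A charged particle in curved spacetime interacts with its own field. Let the
particle have scalar charge $q$, electric charge $e$ and four-velocity $u^\mu$. In
a spacetime with vanishing curvature scalar the self force (SF) is
\cite{dewitt-brehme,hobbs,quinn}
\begin{equation}
F^{\rm SF}_\mu=\frac{q^2+2e^2}{3}\left(\delta_\mu^\nu+u_\mu u^\nu\right)
\left(\nabla_u\nabla_u u_\nu+\frac12R_{\nu\alpha}u^\alpha\right)+F^{\rm tail}_\mu .
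\label{formal}
\end{equation}
The first term is local. The tail term is an integral of the retarded Green's
functions over the past of the particle, and near a black hole it usually has to be
computed numerically (see Ref.~\cite{torres-dolan} for an electric charge orbiting a
Kerr black hole). The few strong-field cases which can be solved exactly show what
the tail does, and provide tests for numerical methods.

For a static particle and a nonrotating black hole of mass $M$ the problem is
solved. The field of an electric charge was found by Copson \cite{copson} and
corrected by Linet \cite{linet}, and the SF is a radial repulsion of magnitude
$e^2M/r^3$ \cite{smith-will,zelnikov-frolov}. A minimally coupled scalar charge
feels no SF \cite{zelnikov-frolov,wiseman}.

For a rotating black hole the solution has been complete only for the scalar model.
Burko and Liu \cite{burko-liu} inferred from mode sums that the tail force on a
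static scalar charge vanishes everywhere outside the ergosphere of a Kerr-Newman
black hole, which leaves a local, azimuthal force. Ottewill and Taylor
\cite{ottewill-taylor} then summed the static scalar Green's function and derived
this force analytically.

Much less is known for an electric charge. For a charge on the rotation axis,
L\'eaut\'e \cite{leaute} found the field, and L\'eaut\'e and Linet
\cite{leaute-linet-82} and Lohiya \cite{lohiya} found the force. The axial case has
since been revisited with other methods \cite{kofron,berens}. Off the axis the field
is available as a multipole series \cite{bicak-dvorak}, and the dissipative force is
known at large distances \cite{galtsov}. We know of no closed form for the off-axis
field and of no exact result for the off-axis force; Ref.~\cite{khusnutdinov} reviews
the subject. Only an off-axis charge exchanges angular momentum with the black hole.

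In this paper we solve the problem at every position where a particle can be at
rest. Let $a$ and $Q$ be the spin parameter and charge of the black hole, with
$a^2+Q^2<M^2$. In Boyer-Lindquist coordinates put
\begin{equation}
\Delta=r^2-2Mr+a^2+Q^2,\qquad \Sigma=r^2+a^2\cos^2\theta,\qquad
D=\Delta-a^2\sin^2\theta ,
\end{equation}
so that $D>0$ outside the ergosphere. Our main result is
\begin{equation}
\boxed{\;
F^{\rm SF}_\mu=\frac{q^2+2e^2}{3}\,
\frac{a(M^2-Q^2)\Delta\sin^2\theta}{D^{5/2}\Sigma^{1/2}}\,\delta^\varphi_\mu
+\frac{e^2M}{D^{1/2}\Sigma^{3/2}}
\left(r\,\delta^r_\mu-a^2\sin\theta\cos\theta\,\delta^\theta_\mu\right).\;}
\label{main}
\end{equation}
It contains the force of Refs.~\cite{burko-liu,ottewill-taylor} as the case $e=0$,
that of Refs.~\cite{smith-will,zelnikov-frolov} as the case $a=0$, and that of
Refs.~\cite{leaute-linet-82,lohiya} as the case $\theta=0$. On the way we obtain the
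full electromagnetic field of the charge, Eq.~(\ref{solution}), and the complete
scalar and electromagnetic regular fields, Eq.~(\ref{regular}).

Both fields are test fields on a fixed metric. For a Kerr black hole this is the
usual electromagnetic SF problem. For $Q\neq0$ it means that $e$ and $Q$ are charges
of different Maxwell fields, as in Ref.~\cite{linet-00}; we do not treat coupled
gravitational and electromagnetic perturbations. As in
Refs.~\cite{burko-liu,ottewill-taylor}, the retarded field of a static source is
taken to be the stationary field which is regular on the future event horizon.

We borrow from Ref.~\cite{ottewill-taylor} the representation of the scalar Green's
function as an integral of a delta function. The main new step is to show that a
simple weight in this integral turns it into a solution of Maxwell's equations. The
regularization then follows from a parity argument, with no need to expand the
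singular field.

Section~\ref{form} sets up the field equations, and Section~\ref{closed} solves
them. Section~\ref{force} regularizes the fields and derives Eq.~(\ref{main}).
Section~\ref{far} rederives the azimuthal force from the horizon flux, and
Section~\ref{prop} discusses the result. The Appendixes contain the reduction of
Maxwell's equations and the proof of uniqueness.

\section{Formulation}\label{form}

We use geometrized Gaussian units and the abbreviations
\begin{gather}
c=\cos\theta,\qquad s=\sin\theta,\qquad k^2=M^2-Q^2,\qquad b=\sqrt{k^2-a^2}>0,
\nonumber\\
\rho=r-M,\qquad \zeta=r-iac,\qquad w=\rho-iac .
\end{gather}
Then $\Delta=\rho^2-b^2$, $\Sigma=|\zeta|^2$ and $D=|w|^2-k^2$. The event horizon
$r=r_+$ is at $\rho=b$. An orthonormal coframe for the Kerr-Newman metric is
\begin{equation}
\omega^0=\sqrt{\frac\Delta\Sigma}\,(dt-as^2d\varphi),\quad
\omega^1=\sqrt{\frac\Sigma\Delta}\,dr,\quad
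\omega^2=\sqrt\Sigma\,d\theta,\quad
\omega^3=\frac{s}{\sqrt\Sigma}\left[(r^2+a^2)d\varphi-a\,dt\right].
\end{equation}
The Killing vector $\xi=\partial_t$ has $-\xi^\mu\xi_\mu=f\equiv D/\Sigma$. The
particle sits at $\bx_0=(r_0,\theta_0,\varphi_0=0)$, with $r_0>r_+$ and $D_0>0$. A
subscript $0$ denotes the value at $\bx_0$, and the four-velocity is
$u=\xi/\sqrt{f_0}$.

The scalar field is massless and minimally coupled. It satisfies
\begin{equation}
L\Phi=-4\pi q\sqrt{f_0}\;\delta_0 ,
\label{scalar-eq}
\end{equation}
where $\delta_0$ is the delta function at $\bx_0$ for the measure
$s\,dr\,d\theta\,d\varphi$, and
\begin{equation}
L=L_r+L_\Omega,\qquad
L_r=\partial_r\Delta\partial_r-\frac{a^2}{\Delta}\partial_\varphi^2,\qquad
L_\Omega=\frac1s\partial_\theta s\,\partial_\theta+\frac1{s^2}\partial_\varphi^2 .
\end{equation}

For the electromagnetic field we use the complex two-form $\cF=dA+i\,{*dA}$, with the
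orientation $*(\omega^0\wedge\omega^1)=\omega^2\wedge\omega^3$. It can be expanded as
\begin{equation}
\cF=\sum_{j=1}^3\cF_j\,\Omega_j,\qquad
\Omega_1=\omega^0\wedge\omega^1+i\,\omega^2\wedge\omega^3 ,
\end{equation}
where $\Omega_2$ and $\Omega_3$ follow by cyclic permutation of $1,2,3$. Maxwell's
equations read $d\cF=-4\pi ie\,\delta_0\,s\,dr\wedge d\theta\wedge d\varphi$. For a
stationary field they imply that $\xi^\mu\cF_{\mu\nu}$ is closed, so there is a
complex potential of the type introduced by Ernst \cite{ernst}:
\begin{equation}
\xi^\mu\cF_{\mu\nu}=\partial_\nu\psi,\qquad \re\psi=-A_t .
\label{psi-def}
\end{equation}
With $\cD=\Delta\partial_r+ias\,\partial_\theta$, Eq.~(\ref{psi-def}) is equivalent to
\begin{equation}
\cF_1=\frac{\cD\psi}{D},\qquad
\cF_2=\frac{\partial_\theta\psi-ias\,\cF_1}{\sqrt\Delta},\qquad
\cF_3=\frac{\partial_\varphi\psi}{s\sqrt\Delta}.
\label{components}
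\end{equation}
Thus $\psi$ determines the whole field. We show in Appendix~\ref{app-a} that the
remaining Maxwell equation is
\begin{equation}
L\Xi-\frac{2\bar w}{D}\,\cD\Xi=-4\pi\frac{eD_0}{\bar\zeta_0}\,\delta_0,
\qquad \Xi\equiv\zeta\psi .
\label{maxwell-eq}
\end{equation}
We shall often use the identities, valid for any function $g$,
\begin{equation}
\cD w=D,\qquad L(wg)=wLg+2\cD g+2\bar wg .
\label{product}
\end{equation}

The boundary conditions are the following.
\begin{enumerate}
\item[(i)] $\Phi$ and $\cF$ are smooth everywhere except at the particle, including
in the ergosphere and on the future event horizon.
\item[(ii)] At infinity $\Phi\to0$, $\psi\to0$ and $\cF_j=O(r^{-2})$.
\item[(iii)] The flux $\oint\cF$ through the horizon vanishes, so the test field puts
neither electric nor magnetic charge on the black hole.
\end{enumerate}
Appendix~\ref{app-b} proves that there is at most one solution with these properties.

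\section{The fields in closed form}\label{closed}

\subsection{The solution}

Introduce a real parameter $\lambda$ and the functions
\begin{equation}
X=\frac{\rho\rho_0-\sqrt{\Delta\Delta_0}\cosh b\lambda}{b^2},\qquad
Y=cc_0+ss_0\cos(\varphi-a\lambda),\qquad U=Y-X .
\end{equation}
Here $Y$ is the cosine of the angle between the directions $(\theta,\varphi)$ and
$(\theta_0,a\lambda)$, so it is analytic on the axis too. An overdot denotes
$\partial/\partial\lambda$. We shall show that $U$ has exactly one positive root
$\lambda_+$, and that the fields are
\begin{equation}
\boxed{\;
\Phi=\left.\frac{q\sqrt{f_0}}{\dot U}\right|_{\lambda_+},\qquad
\psi=\frac{e}{\zeta\bar\zeta_0}
\left[M+\frac{w\bar w_0-k^2Y}{\dot U}\right]_{\lambda_+}.\;}
\label{solution}
\end{equation}
The expression for $\Phi$ is that of Ottewill and Taylor \cite{ottewill-taylor} in
different notation. The expression for $\psi$ is new.

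Differentiation of $X$ and $Y$ gives
\begin{align}
\Delta\,\partial_rX&=\rho X-\rho_0, &
\dot X^2&=W_1(X)\equiv\rho^2+\rho_0^2-2\rho\rho_0X-b^2(1-X^2), &
\ddot X&=\tfrac12W_1'(X),\label{Xid}\\
s\,\partial_\theta Y&=cY-c_0, &
\dot Y^2&=W_2(Y)\equiv a^2(1-c^2-c_0^2+2cc_0Y-Y^2), &
\ddot Y&=\tfrac12W_2'(Y).\label{Yid}
\end{align}
The difference $W=W_1-W_2$ of the two quadratic polynomials is
\begin{equation}
W(Y)=|w|^2+|w_0|^2-2Y\re(w\bar w_0)-k^2(1-Y^2)=|w-Yw_0|^2+(1-Y^2)D_0 .
\label{W}
\end{equation}

Let $r>r_+$ and $\bx\ne\bx_0$. Writing $\rho=b\cosh\alpha$, we have
$X=\cosh(\alpha-\alpha_0)$ at $\lambda=0$, so $U<0$ there. Also $U\to+\infty$ as
$\lambda\to\infty$, so a positive root exists. At any root,
$\dot X^2-\dot Y^2=W(Y)$. Since $|Y|\le1$, $D_0>0$ and $\rho,\rho_0>0$,
Eq.~(\ref{W}) shows that $W(Y)>0$ unless $Y=1$ and $w=w_0$. In that exceptional case
$X=1$ and $r=r_0$, which forces $\lambda=0$. At every positive root we therefore have
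$-\dot X>|\dot Y|$, and hence $\dot U>0$. It follows that the positive root is unique
and depends analytically on $\bx$. The argument covers field points inside the
ergosphere.

\subsection{The field equations}

For $\bx\neq\bx_0$ define $I[K]=\int_0^\infty K\,d\lambda$, and abbreviate
$\delta=\delta(U)$, $\delta'=\delta'(U)$ and
\begin{equation}
N=w\bar w_0-k^2Y,\qquad G=I[\delta],\qquad H=I[N\delta].
\end{equation}
Equation~(\ref{solution}) says that $\Phi=q\sqrt{f_0}\,G$ and
$\Xi=e(M+H)/\bar\zeta_0$. Every integrand below is supported at the simple root
$\lambda_+>0$. We may therefore differentiate under the integral and discard total
$\lambda$ derivatives.

Let $K(X,Y)$ be such an integrand, and let $\ell_z=\partial_z(1-z^2)\partial_z$.
Because $Y$ is the cosine of an angle, $L_\Omega K=\ell_YK$. Because
$a\,\partial_\varphi Y=-\dot Y$, two integrations by parts give
$a^2\partial_\varphi^2I[K]=I[\dot X^2K_{,XX}+\ddot XK_{,X}]$. From Eq.~(\ref{Xid}),
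\begin{equation}
\Delta(\partial_rX)^2-\frac{\dot X^2}{\Delta}=X^2-1,\qquad
\partial_r(\Delta\partial_rX)-\frac{\ddot X}{\Delta}=2X .
\end{equation}
Together these relations yield
\begin{equation}
L\,I[K]=I[(\ell_Y-\ell_X)K].
\end{equation}
The Legendre operator is formally self-adjoint, which means that
$(\ell_Y-\ell_X)\delta(Y-X)=0$. Consequently
\begin{equation}
LG=0,\qquad L\,I[Y\delta]=2I\left[(1-Y^2)\delta'-Y\delta\right].
\label{LG}
\end{equation}
The first equation is the scalar field equation away from the particle.

We turn to $H=w\bar w_0G-k^2I[Y\delta]$. Equations~(\ref{Xid}) and (\ref{Yid}) give
$\cD U=w_0-wY+\rho U$. Since $U\delta'=-\delta$, we have
\begin{equation}
\cD\delta=(w_0-wY)\delta'-\rho\,\delta .
\end{equation}
Using this with Eqs.~(\ref{product}) and (\ref{LG}), we find
\begin{align}
\tfrac12LH&=I\left[(D_0-YN)\delta'+(\rho\bar w_0-N)\delta\right],\\
\cD H&=I\left[N(w_0-wY)\delta'
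+\left\{(D-\rho w)\bar w_0+k^2(wY+iac_0)\right\}\delta\right].
\end{align}
Now form $\frac12D\,LH-\bar w\,\cD H$, and use $|w|^2=D+k^2$ and $w+\bar w=2\rho$. The
coefficients of $\delta'$ and $\delta$ are, respectively,
\begin{equation}
DD_0-|N|^2=-k^2W(Y),\qquad
k^2\left(\rho\rho_0+a^2cc_0-k^2Y\right)=-\tfrac12k^2W'(Y).
\end{equation}
This integrand is a total derivative. Indeed, $X=Y-U$ implies
$W_1(X)\delta'=W_1(Y)\delta'+W_1'(Y)\delta$, and so
\begin{equation}
\frac{\partial}{\partial\lambda}\left[(\dot X+\dot Y)\delta\right]
=\left[W_2(Y)-W_1(X)\right]\delta'+\tfrac12\left(W_1'+W_2'\right)\delta
=-W(Y)\delta'-\tfrac12W'(Y)\delta .
\end{equation}
We conclude that
\begin{equation}
D\,LH=2\bar w\,\cD H .
\label{H-eq}
\end{equation}
A constant satisfies the same equation. Hence $\Xi$ solves Eq.~(\ref{maxwell-eq})
away from the particle.

\subsection{The source and the boundary conditions}\label{bc}

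{\it At the particle.} To second order in $\lambda$ and $\bx-\bx_0$,
\begin{equation}
2U\simeq D_0\left(\lambda+\frac{as_0^2\varphi}{D_0}\right)^2-\frac{d^2}{D_0},\qquad
d^2=\frac{D_0}{\Delta_0}(r-r_0)^2+D_0(\theta-\theta_0)^2+\Delta_0s_0^2\varphi^2 .
\label{hessian}
\end{equation}
(For a particle on the axis one uses Cartesian coordinates on the sphere.) Thus
$G=1/d+O(1)$ and $H=D_0/d+O(1)$, and the gradients of the remainders are $O(1/d)$.
The operator $L/D$ is the Laplacian of the metric
$D(dr^2/\Delta+d\theta^2)+\Delta s^2d\varphi^2$. This metric has volume element
$Ds\,dr\,d\theta\,d\varphi$, and $d$ is its distance from $\bx_0$ to leading order.
Gauss's theorem then gives $LG=-4\pi\delta_0$ and
$LH-(2\bar w/D)\cD H=-4\pi D_0\delta_0$. These are the sources required by
Eqs.~(\ref{scalar-eq}) and (\ref{maxwell-eq}).

{\it At infinity.} The function $U/\rho$ is analytic in $1/\rho$ and tends to
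$(\sqrt{\Delta_0}\cosh b\lambda-\rho_0)/b^2$, whose slope at its positive root is $1$.
Therefore $G$ and $H$ are analytic in $1/r$, with $G=1/r+O(r^{-2})$ and
$H=\bar w_0+O(r^{-1})$. Since $M+\bar w_0=\bar\zeta_0$, we get $\psi=e/r+O(r^{-2})$,
which proves (ii). The flux of $\cF$ at infinity is $-4\pi ie$, the same as its flux
around the particle, which proves (iii). This is the condition that fixes the constant
$M$ in Eq.~(\ref{solution}), just as in Linet's correction \cite{linet} of Copson's
potential.

{\it At the horizon.} Let $\tilde\varphi=\varphi+a\int_{r_0}^rdr/\Delta$ be the ingoing
azimuthal coordinate, and put $\tilde\lambda=\lambda+\int_{r_0}^rdr/\Delta$. Then
\begin{equation}
X=\cosh b\tilde\lambda+\frac{\rho-\rho_0}{b}\sinh b\tilde\lambda
-\frac{\rho\rho_0}{b^2}\left(\cosh b\tilde\lambda-1\right),\qquad
Y=cc_0+ss_0\cos(\tilde\varphi-a\tilde\lambda).
\end{equation}
Both are analytic across the future horizon. On the horizon,
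\begin{equation}
bX=\rho_0-(\rho_0-b)\exp(b\tilde\lambda),
\label{Xhor}
\end{equation}
so $X$ decreases from $\rho_0/b>1$ to $-\infty$. Hence $U$ has a root, and $\dot U>0$
there by Eq.~(\ref{W}). The root continues analytically to nearby $r$. Just outside the
horizon it has $\lambda>0$, so it is $\lambda_+$. Thus $\Phi$ and $\psi$ are analytic on
the future horizon.

{\it At the static limit.} It remains to check that $\cF$ itself is smooth.
Equation~(\ref{psi-def}) can be inverted as
\begin{equation}
-f\cF=\xi\wedge d\psi+i\,{*(\xi\wedge d\psi)} .
\label{invert}
\end{equation}
Hence $D\cF$ is analytic wherever $\psi$ is. Since $\partial_rD=2\rho\ne0$, it suffices
to show that $D\cF$ vanishes on the surface $D=0$. By Eq.~(\ref{H-eq}), the function
\begin{equation}
Z\equiv\psi+\zeta\cF_1=\frac{\cD\Xi}{D}=\frac{L\Xi}{2\bar w}
\label{Z}
\end{equation}
is analytic for $r>r_+$, $\bx\neq\bx_0$. Suppose first that $a\neq0$. On the surface
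$D=0$ we then have $\Delta>0$ and $s>0$, except at the two poles.
Equations~(\ref{Z}) and (\ref{components}) show that $\cF$ is finite there, so $D\cF=0$,
and this extends to the poles by continuity. If $a=0$, the surface $D=0$ is the horizon.
There $\dot U=\rho_0-bY$ and $N=b\dot U$, so $\psi=e/r_0$ is constant. Then $d\psi$ is
parallel to the normal $\xi$, and Eq.~(\ref{invert}) again gives $D\cF=0$. This proves (i)
and completes the proof of Eq.~(\ref{solution}).

\section{Computation of the self force}\label{force}

\subsection{Regularization}

We use the result of Detweiler and Whiting \cite{detweiler-whiting} (see also
Ref.~\cite{poisson}) that the force (\ref{formal}) is exerted by the regular fields
$\Phi^{\rm R}=\Phi-\Phi^{\rm S}$ and $\cF^{\rm R}=\cF-\cF^{\rm S}$. For a static
particle this gives
\begin{equation}
F^{\rm SF}_\mu=\left[q\,\partial_\mu\Phi^{\rm R}
-\frac{e}{\sqrt{f_0}}\,\partial_\mu\re\psi^{\rm R}\right]_{\bx=\bx_0}.
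\label{DWforce}
\end{equation}
The singular fields have the same sources as the retarded fields. Both $\Phi^{\rm S}$ and
the components of the vector potential $A^{\rm S}_\mu$ have the form
\begin{equation}
\sum_\pm\left.\frac{K_1(x,\tau)}{|\partial_\tau\sigma|}\right|_{\tau_\pm}
+\int_{\tau_-}^{\tau_+}K_2(x,\tau)\,d\tau .
\label{DW}
\end{equation}
Here $\sigma(x,z(\tau))$ is the world function between $x$ and the world line, and its
roots $\tau_-<\tau_+$ are the retarded and advanced proper times. The functions $K_{1,2}$
are built from the Hadamard coefficients, and are analytic because the metric and the
world line are. In our problem the regular fields are stationary and source free. Their
equations are elliptic near $\bx_0$, so they are analytic there.

The only further property of Eq.~(\ref{DW}) that we need is its parity, which is familiar
from mode-sum regularization \cite{barack-ori,linz}. Take regular spatial coordinates
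near $\bx_0$. Call a function $S$ {\it purely singular} if, for some integer $n\geq0$,
\begin{equation}
S(\bx_0+\epsilon\by)={\rm sgn}(\epsilon)\,\epsilon^{-n}\hat S(\epsilon,\by),
\end{equation}
where $\hat S$ is analytic for $\by\neq0$ and small $\epsilon$, including $\epsilon=0$.
This class is closed under sums, under differentiation, and under multiplication by
analytic functions. An analytic function in the class is zero, because $\epsilon^nS$
would equal $\hat S$ for $\epsilon>0$ and $-\hat S$ for $\epsilon<0$. A splitting into an
analytic part and a purely singular part is therefore unique.

Expression~(\ref{DW}), taken at $t=0$, is purely singular. To see this, put
$\bx=\bx_0+\epsilon\by$ and $\tau=\epsilon\mu$. Then
$\sigma=\epsilon^2\hat\sigma(\epsilon,\by,\mu)$ with $\hat\sigma$ analytic. At
$\epsilon=0$, $\hat\sigma$ is a quadratic in $\mu$ with two distinct real roots, because
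$u$ is timelike. These roots continue to analytic functions $\mu_1<\mu_2$ of
$(\epsilon,\by)$. For either sign of $\epsilon$ the pair $\{\tau_-,\tau_+\}$ is
$\{\epsilon\mu_1,\epsilon\mu_2\}$. The claim follows from
$|\partial_\tau\sigma|=|\epsilon|\,|\partial_\mu\hat\sigma|$ and
$\int_{\tau_-}^{\tau_+}d\tau=|\epsilon|\int_{\mu_1}^{\mu_2}d\mu$. Thus $\Phi^{\rm S}$ and
$\cF^{\rm S}$ are purely singular.

By Eq.~(\ref{hessian}), $U(\bx,\lambda)$ has the same local structure as $\sigma$. It has
two small roots $\lambda_-<0<\lambda_+$, at which $\dot U$ is negative and positive,
respectively. For any analytic $K$ the residue theorem gives
\begin{equation}
\left.\frac{K}{\dot U}\right|_{\lambda_+}
=\frac12\sum_\pm\left.\frac{K}{|\dot U|}\right|_{\lambda_\pm}+\cR[K],\qquad
\cR[K]\equiv\frac1{4\pi i}\oint\frac{K\,d\lambda}{U},
\end{equation}
where the contour is a fixed small circle around $\lambda=0$. The first term is purely
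singular by the argument just given. The second is analytic in $\bx$, since $U\neq0$ on the
contour. We apply this to Eq.~(\ref{solution}), replacing $Y$ by $X$ in the numerator, as we
may at a root. Uniqueness of the splitting of $\Phi$ and $d\psi$ then gives the regular
fields in a whole neighborhood of the particle:
\begin{equation}
\Phi^{\rm R}=q\sqrt{f_0}\;\cR[1],\qquad
\psi^{\rm R}=\frac{e}{\zeta\bar\zeta_0}\left(M+\cR[w\bar w_0-k^2X]\right).
\label{regular}
\end{equation}

\subsection{The force}

The functions $X$ and $Y$ are unchanged under $(\varphi,\lambda)\to(-\varphi,-\lambda)$.
Both contour integrals in Eq.~(\ref{regular}) are therefore odd in $\varphi$. They vanish
on $\varphi=0$ and contribute only to $F^{\rm SF}_\varphi$. (For a particle on the axis $U$
is even in $\lambda$, and they vanish identically.) The $r$ and $\theta$ components come
from the term proportional to $M$, for which
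$\partial_\mu\re[1/(\zeta\bar\zeta_0)]=\frac12\partial_\mu(1/\Sigma)$ at $\bx_0$. Dropping
the subscript $0$ for the rest of this Section, we obtain
\begin{equation}
F^{\rm SF}_r=\frac{e^2Mr}{\sqrt f\,\Sigma^2},\qquad
F^{\rm SF}_\theta=-\frac{e^2Ma^2sc}{\sqrt f\,\Sigma^2}.
\label{Frth}
\end{equation}

For the azimuthal component, note that
$\partial_\varphi\cR[K]=-\frac12{\rm Res}_{\lambda=0}\,(K\,\partial_\varphi U/U^2)$ at the
particle, for any $K$ independent of $\varphi$. At the particle
$\partial_\varphi U=s^2\sin a\lambda$, and
\begin{equation}
U=\frac{\Delta}{b^2}(\cosh b\lambda-1)+s^2(\cos a\lambda-1)
=\frac D2\lambda^2+\frac{b^2\Delta+a^4s^2}{24}\lambda^4+O(\lambda^6).
\end{equation}
It follows that
\begin{equation}
\frac{\partial_\varphi U}{U^2}=\frac{4as^2}{D^2\lambda^3}
\left[1-\frac{k^2\Delta}{6D}\lambda^2+O(\lambda^4)\right],\qquad
|w|^2-k^2X=D+\frac{k^2\Delta}{2}\lambda^2+O(\lambda^4).
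\end{equation}
Reading off the residues,
\begin{equation}
\partial_\varphi\cR[1]=\frac{ak^2\Delta s^2}{3D^3},\qquad
\partial_\varphi\cR[\,|w|^2-k^2X]=-\frac{2ak^2\Delta s^2}{3D^2}.
\end{equation}
Equation~(\ref{DWforce}) now gives
\begin{equation}
\sqrt f\,F^{\rm SF}_\varphi=\frac{q^2+2e^2}{3}\,\frac{ak^2\Delta s^2}{\Sigma D^2}.
\label{Fphi}
\end{equation}
Since $F^{\rm SF}_t=0$ by stationarity, Eqs.~(\ref{Frth}) and (\ref{Fphi}) prove
Eq.~(\ref{main}).

\section{Far field computation of the self force}\label{far}

For $a\ne0$ the azimuthal force also follows from a conservation law, which checks
Eq.~(\ref{Fphi}) without any regularization. Burko and Liu \cite{burko-liu} made this
comparison mode by mode for the scalar field. Equation~(\ref{solution}) lets us evaluate the
total flux of both fields.

Let $\chi=\partial_t+\Omega_H\partial_\varphi$, with $\Omega_H=a/(r_+^2+a^2)$, be the
generator of the horizon. The current $T^\mu{}_\nu\chi^\nu$ has no flux at infinity, and
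$F_t^{\rm SF}=0$. Balance with the horizon flux \cite{hawking-hartle} therefore requires
\begin{equation}
\Omega_H\sqrt{f_0}\,F^{\rm SF}_\varphi=(r_+^2+a^2)\oint T_{\mu\nu}\chi^\mu\chi^\nu\,
s\,d\theta\,d\tilde\varphi .
\end{equation}
The scalar part of $4\pi T_{\mu\nu}\chi^\mu\chi^\nu$ is
$\Omega_H^2(\partial_{\tilde\varphi}\Phi)^2$. The electromagnetic part is the sum of the
squares of the two tangential components of $\chi^\mu\re\cF_{\mu\nu}$. Up to signs, these are
the real and imaginary parts of
$\cF(\chi,\partial_{\tilde\varphi})/\sqrt{g_{\varphi\varphi}}
=\partial_{\tilde\varphi}\psi/\sqrt{g_{\varphi\varphi}}$. On the horizon
$g_{\varphi\varphi}=(r_+^2+a^2)^2s^2/\Sigma$. Hence
\begin{equation}
\sqrt{f_0}\,F^{\rm SF}_\varphi=\frac1{4\pi\Sigma_0}\oint\left[
aq^2D_0(\partial_{\tilde\varphi}G)^2
+\frac{e^2}{as^2}|\partial_{\tilde\varphi}H|^2\right]s\,d\theta\,d\tilde\varphi .
\label{flux}
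\end{equation}

We replace $\tilde\varphi$ by $\Psi=\tilde\varphi-a\tilde\lambda_+$ and introduce the
Euclidean vectors
\begin{equation}
\bm n=(s\cos\Psi,s\sin\Psi,c),\quad \bm n_0=(s_0,0,c_0),\quad
\bm v=(bs_0,-as_0,bc_0),\quad \bm p=(a,b,0).
\end{equation}
They satisfy $Y=\bm n\cdot\bm n_0$, $\bm p\cdot\bm v=0$, $\bm p^2=k^2$,
$\bm n_0\cdot\bm v=b$ and $\rho_0^2-\bm v^2=D_0$. At the root, Eq.~(\ref{Xhor}) gives
\begin{equation}
-\dot X=B\equiv\rho_0-b\,\bm n_0\cdot\bm n,\qquad
\dot U=P\equiv\rho_0-\bm v\cdot\bm n,\qquad
\frac{\partial\tilde\varphi}{\partial\Psi}=\frac PB>0 .
\end{equation}
Thus $G=1/P$ and $H=N/P$, with $\partial_\Psi P=s_0\,\bm p\cdot\bm n$. Let
$\bm m=\partial_\theta\bm n+(i/s)\partial_\Psi\bm n$. Expanding both sides shows that
\begin{equation}
P\,\partial_\Psi N-N\,\partial_\Psi P
=ass_0\;\bm m\cdot(\bm p\times\bm v+i\rho_0\bm p).
\end{equation}
From $m_i\bar m_j=\delta_{ij}-n_in_j-i\epsilon_{ijl}n_l$, and the orthogonality of
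$\bm p$, $\bm v$ and $\bm p\times\bm v$, we have
\begin{equation}
|\bm m\cdot(\bm p\times\bm v+i\rho_0\bm p)|^2=k^2P^2-D_0(\bm p\cdot\bm n)^2 .
\end{equation}
With angle brackets for the average over $\bm n$, Eq.~(\ref{flux}) becomes
\begin{equation}
\sqrt{f_0}\,F^{\rm SF}_\varphi=\frac{as_0^2}{\Sigma_0}\left[
(q^2-e^2)D_0\left\langle\frac{B(\bm p\cdot\bm n)^2}{P^5}\right\rangle
+e^2k^2\left\langle\frac{B}{P^3}\right\rangle\right].
\label{flux2}
\end{equation}

Both averages follow from $\langle P^{-2}\rangle=1/(\rho_0^2-\bm v^2)$, regarded as a
function of independent variables $\rho_0$ and $\bm v$. The operator
$\rho_0\partial_{\rho_0}+b\,\bm n_0\cdot\partial_{\bm v}$ sends $P$ to $B$ and
$\rho_0^2-\bm v^2$ to $2\Delta_0$. Applying it alone, and then after
$(\bm p\cdot\partial_{\bm v})^2$, gives
\begin{equation}
\left\langle\frac{B}{P^3}\right\rangle=\frac{\Delta_0}{D_0^2},\qquad
\left\langle\frac{B(\bm p\cdot\bm n)^2}{P^5}\right\rangle=\frac{k^2\Delta_0}{3D_0^3}.
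\end{equation}
Since $\frac13(q^2-e^2)+e^2=\frac13(q^2+2e^2)$, Eq.~(\ref{flux2}) reproduces
Eq.~(\ref{Fphi}) exactly.

\section{Properties of the self force}\label{prop}

We list some consequences of Eqs.~(\ref{main}), (\ref{solution}) and (\ref{regular}).

\begin{itemize}
\item The tail force is purely conservative. Burko and Liu \cite{burko-liu} evaluated the
local term of Eq.~(\ref{formal}) on a static world line for $e=0$. The charges enter that
term only through $q^2+2e^2$, so it is exactly the first term of Eq.~(\ref{main}).
Therefore
\begin{equation}
F^{\rm tail}_\mu=-\frac1{\sqrt f}\,\partial_\mu E_{\rm self},\qquad
E_{\rm self}=\frac{e^2M}{2(r^2+a^2\cos^2\theta)} .
\label{tail}
\end{equation}
The tail contributes nothing to the torque, even arbitrarily close to the ergosphere. This
is why the electromagnetic torque is exactly twice the scalar one for equal charges.

\item The orthonormal components of the tail force are
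\begin{equation}
F_{\hat r}=\frac{e^2Mr}{\Sigma^2}\sqrt{\frac\Delta D},\qquad
F_{\hat\theta}=-\frac{e^2Ma^2\sin\theta\cos\theta}{\Sigma^2\sqrt D}.
\end{equation}
The radial force is always repulsive. The polar force points away from the equatorial
plane. It vanishes both for $a=0$ and on the axis, so it is absent from the earlier exact
results. In those two cases $F_{\hat r}$ reduces to $e^2M/r^3$
\cite{smith-will,zelnikov-frolov} and to $e^2Mr/(r^2+a^2)^2$
\cite{leaute-linet-82,lohiya}, respectively.

\item The field also has the correct limits. If $a\sin\theta_0=0$, then $Y$ is independent
of $\lambda$ and $\dot U=\sqrt{W_1(Y)}$, so Eq.~(\ref{solution}) is algebraic. For $a=0$ it is
the Copson-Linet potential and its Reissner-Nordstr\"om version
\cite{copson,linet,leaute-linet-76}. For $\theta_0=0$ and $Q=0$, $-\re\psi$ is L\'eaut\'e's
$A_t$ \cite{leaute}, as quoted in Ref.~\cite{khusnutdinov}.

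\item The black hole spins down at the rate $dJ/dt=-\sqrt f\,F^{\rm SF}_\varphi$, where
$J=aM$. For a distant electric charge and $Q=0$ this becomes
$dJ/dt=-\frac23MJ(e/r^2)^2\sin^2\theta$. King and Lasota \cite{king-lasota} found the torque
$\frac23M(\mathbf J\times\mathbf B)\times\mathbf B$ in a uniform magnetic field. Its axial
component agrees with ours when $|\mathbf B|$ is replaced by $e/r^2$, as duality requires.

\item Off the axis both parts of the force diverge at the static limit, but at different
rates. Their magnitudes are
\begin{equation}
|F^{\rm local}|=\frac{q^2+2e^2}{3}\,\frac{|a|k^2\sqrt\Delta\,\sin\theta}{\Sigma D^2},\qquad
|F^{\rm tail}|=\frac{e^2M}{\Sigma^2}\sqrt{\frac{r^2\Delta+a^4\sin^2\theta\cos^2\theta}{D}} .
\end{equation}
The azimuthal force dominates near the ergosphere. Far away it falls off as $r^{-5}$, and
for $e\ne0$ the tail, which falls off as $r^{-3}$, takes over.

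\item Equation~(\ref{regular}) gives all derivatives of the regular fields. By superposition
it also gives the regular field of any small static distribution of charge. The contour terms
in $\Phi^{\rm R}/\sqrt{f_0}$ and $\re\psi^{\rm R}$ are antisymmetric under
$\bx\leftrightarrow\bx_0$, so they drop out of the regularized self energy, which is
\begin{equation}
E_{\rm self}=\frac M2\left|\int\frac{de}{r-ia\cos\theta}\right|^2 .
\end{equation}
Scalar charge contributes nothing to it, at any multipole order.

\item By duality, a magnetic charge $g$ on the particle is included by replacing $e$ with
$e+ig$ in $\psi$, and $e^2$ with $e^2+g^2$ in the force.
\end{itemize}

\appendix

\section{Reduction of Maxwell's equations}\label{app-a}

The contractions of $\xi$ with $\Omega_1$, $\Omega_2$ and $\Omega_3$ are, respectively,
\begin{equation}
dr+ias\,d\theta,\qquad \sqrt\Delta\,d\theta-\frac{ias}{\sqrt\Delta}\,dr,\qquad
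s\sqrt\Delta\,d\varphi .
\end{equation}
Solving Eq.~(\ref{psi-def}) for the $\cF_j$ gives Eq.~(\ref{components}). With $h=\Sigma/D$,
the spatial components of $\cF$ are then
\begin{equation}
\cF_{\theta\varphi}=as^2\psi_{,\theta}+ish\,\cD\psi,\qquad
\cF_{r\varphi}=as^2\psi_{,r}-ish\left(\psi_{,\theta}-ias\,\psi_{,r}\right),\qquad
\cF_{r\theta}=\frac{i\Sigma}{s\Delta}\psi_{,\varphi}.
\end{equation}
Stationarity and Eq.~(\ref{psi-def}) make every component of $d\cF$ with a $t$ index vanish.
The remaining one is
$\partial_r\cF_{\theta\varphi}-\partial_\theta\cF_{r\varphi}+\partial_\varphi\cF_{r\theta}$,
which gives
\begin{equation}
\frac{(d\cF)_{r\theta\varphi}}{is}=hL\psi
+\left[\Delta h_{,r}-ias\,h_{,\theta}-2iac(h-1)\right]\psi_{,r}
+\left[h_{,\theta}+ias\,h_{,r}\right]\psi_{,\theta}.
\end{equation}
Regard $h=\zeta\bar\zeta/(w\bar w-k^2)$ as a function of $\zeta$ and $\bar\zeta$. Then
\begin{equation}
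h_{,r}=h_{,\zeta}+h_{,\bar\zeta},\quad
h_{,\theta}=ias(h_{,\zeta}-h_{,\bar\zeta}),\quad
h_{,\zeta}=h\left(\frac1\zeta-\frac{\bar w}D\right),\quad
D(h_{,\bar\zeta}-h_{,\zeta})=2iac(h-1).
\end{equation}
The two square brackets are therefore $2\Delta h_{,\zeta}$ and $2ias\,h_{,\zeta}$. Using
Eq.~(\ref{product}) and $\zeta=w+M$, we obtain
\begin{equation}
\frac{(d\cF)_{r\theta\varphi}}{is}
=h\left[L\psi+2\left(\frac1\zeta-\frac{\bar w}D\right)\cD\psi\right]
=\frac{\bar\zeta}{D}\left[L\Xi-\frac{2\bar w}{D}\cD\Xi\right].
\end{equation}
Equating this to $-4\pi e\,\delta_0$ gives Eq.~(\ref{maxwell-eq}).

\section{Uniqueness of the fields}\label{app-b}

The difference of two solutions is source free. It is smooth at $\bx_0$ by ellipticity, and
it obeys conditions (i)--(iii). We show that it vanishes.

First, a bounded solution of $Lg=0$ which is smooth on and outside the future horizon is
constant. In ingoing coordinates
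$L_r=\partial_r\Delta\partial_r+2a\,\partial_r\partial_{\tilde\varphi}$, so each
spherical-harmonic coefficient $R(r)$ of $g$ satisfies
\begin{equation}
(\Delta R')'+2iamR'=l(l+1)R .
\end{equation}
The operator on the left is triangular on polynomials in $\rho$, with distinct diagonal
entries $n(n+1)$. The equation therefore has a polynomial solution of degree exactly $l$. The
Wronskian $\mathcal W$ of $R$ with this polynomial obeys
$(\Delta\mathcal W)'=-2iam\mathcal W$, so $|\Delta\mathcal W|$ is constant. It vanishes at
the horizon. Hence $R$ is a multiple of the polynomial, and boundedness leaves only $l=0$.
With (ii), this proves uniqueness for $\Phi$.

For a source-free Maxwell field, consider $Z=\psi+\zeta\cF_1$. It is smooth on the horizon and
on the axis, because $\cF_1$ is proportional to the contraction of $\cF$ with $\Omega_1$, which
is smooth there. By (ii), $Z=O(1/r)$ and $\Xi$ is bounded. As in Eq.~(\ref{Z}), the field
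equation reads
\begin{equation}
\cD\Xi=DZ,\qquad L\Xi=2\bar wZ .
\label{pair}
\end{equation}
We claim that $LZ=0$. Since $\Delta L_r=(\Delta\partial_r)^2-a^2\partial_\varphi^2$ and
$s^2L_\Omega=(s\partial_\theta)^2+\partial_\varphi^2$, we have the operator identities
\begin{equation}
\bar\cD\cD=\Delta L-DL_\Omega,\qquad L\cD-\cD L=2\rho L_r+2iacL_\Omega .
\end{equation}
Apply the first to $\Xi$, and use Eq.~(\ref{pair}) and $\bar\cD D=2\Delta\bar w-2iacD$. The
result is
\begin{equation}
L_\Omega\Xi=2iacZ-\bar\cD Z,\qquad L_r\Xi=2\rho Z+\bar\cD Z .
\end{equation}
The second identity, applied to $\Xi$, now gives
\begin{equation}
L(DZ)=\left(2\Delta+2a^2s^2+4\rho^2-4a^2c^2\right)Z+2\left(\bar w\cD+w\bar\cD\right)Z .
\end{equation}
By the product rule the right-hand side equals $L(DZ)-D\,LZ$. Hence $LZ=0$.

The first part of this Appendix now shows that $Z=0$. Then $L\Xi=0$ by Eq.~(\ref{pair}), so
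$\Xi$ is constant. The corresponding field is the Coulomb field
$\cF=-\Xi\,\zeta^{-2}\Omega_1$, whose flux through the horizon is $-4\pi i\,\Xi$.
Condition (iii) gives $\Xi=0$.

\end{document}
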